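\documentclass[11pt,fleqn]{article}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{fullpage}

\newcommand{\halmos}{\hfill $\Box$}
\newcommand{\pr}[1]{\mathbb{P}\{#1\}}
\newcommand{\expect}[1]{\mathbb{E}\{#1\}}
\newcommand{\e}{{\rm e}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the large-deviations theorem\\ for the $GI/GI/1$ SRPT queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Nuyens and Zwart determined the exponential decay rate of the sojourn time in the $GI/GI/1$ queue under the shortest remaining processing time discipline (SRPT), for all light-tailed service times. We give a short, self-contained proof of their theorem under the same assumptions. One argument covers preemptive and non-preemptive service, with or without an atom at the largest service time. For the lower bound, supermultiplicativity turns the unknown decay rate into a non-asymptotic inequality, and a ladder decomposition identifies the rate from that inequality. No large-deviations theorem is used, and neither are the tail asymptotics of the workload or the busy period.

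\medskip\noindent
{\it Keywords \& Phrases:} decay rate, ladder heights, priority queue, shortest remaining processing time, supermultiplicativity.\\
{\it Short title:} A short proof for SRPT
\end{abstract}

\section{Introduction}

Serving the customer with the shortest remaining processing time (SRPT) minimizes the mean sojourn time in a single-server queue; see Schrage \cite{Schrage}. The price is paid by the largest customers, and for light-tailed service times it shows in the tail of the sojourn time. The fastest exponential decay of that tail is obtained under FIFO, as was proved by Stolyar \& Ramanan \cite{SR01}.

Nuyens \& Zwart \cite{NZ} found the decay rate under SRPT for the $GI/GI/1$ queue. If the service-time distribution has no atom at its right endpoint, the rate is that of the busy period. Otherwise it is the rate of the low-priority waiting time in a two-class priority queue. Their proof first establishes logarithmic asymptotics for the workload, the busy period and the priority queue. It draws on the Cram\'er--Lundberg theorem \cite{Asmussen}, on the exact busy-period asymptotics of Palmowski \& Rolski \cite{PR}, and on lemmas of Mandjes \& Zwart \cite{MZ} and Abate \& Whitt \cite{AW}. It then treats three types of service-time distributions separately.

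Later work has widened the range of disciplines. Nuyens, Wierman \& Zwart \cite{NWZ} study the SMART class, which contains SRPT. Scully \& van Kreveld \cite{SvK} use transforms to classify age-based disciplines, for Poisson arrivals and under a regularity condition on the service times. We are not aware of a later, shorter proof of the full theorem of \cite{NZ}.

The present paper gives such a proof. The difficulty lies in the lower bound on the tail, which is usually obtained by finding the most likely way for a long delay to occur and estimating its probability. We start instead from the unknown decay rate. If the tail of the sojourn time decays faster than $\e^{-cx}$, even along a subsequence, we show that
\[
\pr{W>z}\,\pr{P_1(z)>x}\le \e^{-cx}\qquad\mbox{for all } z\ge 0,\ x>0.
\]
Here $W$ is the workload, and $P_1(z)$ is the busy period generated by $z$ units of work and the customers of non-maximal size. This inequality has no prefactor, so the truncation used to derive it can be removed at fixed $z$ and $x$. It also shows that $P_1(z)$ has exponential moments of every order $\theta<c$. The intermediate value theorem then produces a feasible point of the variational problem of \cite{NZ} with value exactly $\theta$. The optimizer of that problem is never needed.

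Several ingredients are borrowed. The auxiliary priority queue, the Chernoff upper bound and the idea of tagging a large customer come from \cite{NZ}. Subadditivity arguments in large deviations go back to Lanford \cite{Lanford}, and our approach is close in spirit to the proof of Cram\'er's theorem by Cerf \& Petit \cite{CP}. Removing a prefactor by taking high powers is the familiar tensor-power trick. Exponential weighting of ladder heights is classical; see Feller \cite[Chapter XII]{Feller}. Our Proposition \ref{ladder} is a relative of the results of Iksanov \& Meiners \cite{IM} on exponential moments of first-passage times. None of these results is assumed below.

The plan is as follows. Section \ref{s2} describes the model and proves two facts about random walks. Section \ref{s3} defines the rate and derives two estimates involving it. The SRPT theorem is stated and proved in Section \ref{s4}. Section \ref{s5} compares the proof with the original one and records some by-products, and Section \ref{s6} concludes.

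\section{Preliminaries: workload and busy period}\label{s2}

Customers are indexed by $i\in\mathbb{Z}$. Customer $i$ arrives at time $T_i$, with $T_0=0$, and has service time $B_i$. Simultaneous arrivals join the queue in the order of their indices. The inter-arrival times $A_i=T_{i+1}-T_i$ and the service times form two independent i.i.d.\ sequences, with generic members $A$ and $B$. The server works at unit speed whenever there is work. Write $\Phi_X(s)=\expect{\e^{sX}}$. As in \cite{NZ}, we assume only that
\[
\expect{B}<\expect{A},\qquad \pr{B>A}>0,\qquad \Phi_B(s)<\infty\ \mbox{ for some } s>0.
\]

In the stationary queue, customer 0 finds the workload
\begin{equation}\label{W}
W=\max_{m\ge 0}R_m,\qquad R_m=\sum_{i=1}^m (B_{-i}-A_{-i}).
\end{equation}
The maximum is attained because $R_m\to-\infty$ a.s. Since $\pr{B>A}>0$, we have $\pr{W>z}>0$ for every $z$. Put
\[
f(s)=\Phi_A(-s)\Phi_B(s),\qquad \gamma_w=\sup\{s: f(s)\le 1\}.
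\]
The function $f$ is strictly convex where it is finite, starts from $f(0)=1$ with negative slope, and tends to infinity. Hence $0<\gamma_w<\infty$, and $f<1$ on $(0,\gamma_w)$.

Now let each customer belong to class 1 or class 2, where the pairs (service time, class) are i.i.d.\ and independent of the arrival times. Set $B_i'=B_i$ if customer $i$ is of class 1, and $B_i'=0$ otherwise. With $C_n=B_1'+\cdots+B_n'$, define for $z\ge0$
\begin{equation}\label{P1}
N(z)=\min\{n\ge 0: z+C_n<T_{n+1}\},\qquad P_1(z)=z+C_{N(z)}.
\end{equation}
Thus $P_1(z)$ is the time needed to clear $z$ units of initial work together with the class-1 work that arrives in the meantime. It is finite a.s.\ by the law of large numbers.

Our first proposition says that the tails of $W$ and $P_1$ are supermultiplicative. For $W$ this is the well-known new-worse-than-used property. The proof does not use the assumption $\pr{B>A}>0$, so it also applies to truncated service times.

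\begin{Prop}\label{super}
For all $z,z',x,x'\ge 0$,
\begin{align*}
\pr{W>z+z'}&\ge \pr{W>z}\,\pr{W>z'},\\
\pr{P_1(z+z')>x+x'}&\ge \pr{P_1(z)>x}\,\pr{P_1(z')>x'}.
\end{align*}
\end{Prop}
{\bf Proof}\\
For the first inequality, restart the walk $(R_m)$ when it first exceeds $z$.

For the second, let $\sigma=\inf\{n\ge0: z+C_n>x\}$. This is a stopping time for the i.i.d.\ pairs $(A_{n-1},B_n')$, $n\ge1$. The event $E=\{P_1(z)>x\}=\{\sigma\le N(z)\}$ says that $\sigma<\infty$ and that $T_{n+1}\le z+C_n$ for all $n<\sigma$. It is therefore determined by the first $\sigma$ pairs. Given $E$, the remaining pairs form a fresh copy of the sequence, and we mark quantities computed from them with a tilde. On $E$ we have $T_\sigma\le z+C_\sigma$, so for $0\le n<\tilde N(z')$,
\[
T_{\sigma+n+1}=T_\sigma+\tilde T_{n+1}\le (z+C_\sigma)+(z'+\tilde C_n)=z+z'+C_{\sigma+n}.
\]
Hence, on $E$, we have $N(z+z')\ge\sigma+\tilde N(z')$ and $P_1(z+z')\ge z+C_\sigma+\tilde P_1(z')>x+\tilde P_1(z')$.
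\halmos

\bigskip
The second proposition describes what a finite exponential moment of the busy period implies.

\begin{Prop}\label{ladder}
Let $\theta>0$, and suppose that $\expect{\e^{\theta P_1(z)}}<\infty$ for all $z\ge0$. Then there is a $u\ge0$ such that, with $s=\theta+u$,
\[
\Phi_A(-u)\Phi_{B'}(s)=1\qquad\mbox{and}\qquad \expect{\e^{\theta P_1(z)}}\ge \Phi_A(-u)\,\e^{sz}\quad\mbox{for all } z\ge 0.
\]
\end{Prop}
{\bf Proof}\\
Let $S_n=\sum_{i=1}^n(A_i-B_i')$, which tends to $+\infty$ a.s. For real $v$, let $\tau(v)=\min\{n\ge0:S_n>v\}$, and write $\tau=\tau(0)$. Since $T_{n+1}-C_n=A_0+S_n$, we have
\begin{equation}\label{P1tau}
P_1(z)=z+C_{\tau(z-A_0)},
\end{equation}
where $A_0$ is independent of $(S_n,C_n)_{n\ge0}$. Taking $z$ with $\pr{A_0\le z}>0$ shows that $\expect{\e^{\theta C_\tau}}<\infty$. As $S_\tau>0$, dominated convergence shows that $u\mapsto\expect{\e^{\theta C_\tau-uS_\tau}}$ is continuous on $[0,\infty)$ and tends to 0. It is at least 1 at $u=0$, so we can fix $u\ge0$ at which it equals 1. Put
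\[
M_n=\e^{\theta C_n-uS_n},\qquad h(v)=\expect{M_{\tau(v)}}.
\]

We claim that $h(v)=1$ for all real $v$. For $v<0$ this holds because $\tau(v)=0$. For $v\ge0$, cut the walk into i.i.d.\ pieces at its strict ascending ladder epochs. The $j$th piece adds $H_j>0$ to $S$ and multiplies $M$ by a factor $Y_j$, and $\expect{Y_j}=1$ by the choice of $u$. Since $\tau(v)$ is a ladder epoch,
\[
h(v)=\sum_{k\ge1}\expect{Y_1\cdots Y_k;\ H_1+\cdots+H_{k-1}\le v<H_1+\cdots+H_k}.
\]
The right-hand side is the probability that a renewal process with step distribution $\expect{Y_1;H_1\in\cdot\,}$ ever exceeds $v$. The steps are positive, so this probability is 1, as claimed.

Conditioning on the first step of the walk now gives
\[
1=h(0)=\expect{M_1h(-S_1)}=\expect{M_1}=\Phi_A(-u)\Phi_{B'}(s).
\]
Finally, $S_{\tau(v)}>v$ implies $\expect{\e^{\theta C_{\tau(v)}}}\ge \e^{uv}h(v)=\e^{uv}$. By (\ref{P1tau}), therefore,
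\[
\expect{\e^{\theta P_1(z)}}\ge\e^{\theta z}\,\expect{\e^{u(z-A_0)}}=\Phi_A(-u)\,\e^{sz},
\]
which is the second assertion.
\halmos

\section{The rate of the $GI/GI/1$ priority queue}\label{s3}

We keep the two classes of Section \ref{s2}. For $s\ge0$, let
\[
\Psi_1(s)=\inf\{u\ge0:\Phi_A(-u)\Phi_{B'}(s)\le1\},
\]
and define $\Psi(s)$ in the same way with $B$ in place of $B'$. The function $u\mapsto\Phi_A(-u)$ is continuous and strictly decreasing. So $\Psi_1(s)=-\Phi_A^{-1}(1/\Phi_{B'}(s))$ whenever this expression is defined, and $\Psi_1(s)=\infty$ otherwise. The rate that \cite{NZ} associates with the low-priority class is
\begin{equation}\label{gamma}
\gamma=\sup_{s\in[0,\gamma_w]}\{s-\Psi_1(s)\}.
\end{equation}
For $s\in(0,\gamma_w)$ we have $f(s)<1$ and hence $\Psi_1(s)<s$. Thus $0<\gamma\le\gamma_w$. Since $\Psi_1$ is non-decreasing, the supremum is unchanged if $s$ is restricted to $(0,\gamma_w)$.

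We need two estimates involving $\gamma$. The first is a Chernoff bound.

\begin{Prop}\label{upper}
Let $U_x$ be the event that $T_n\le x\le W+B_0+C_n$ for some $n\ge0$. Then
\[
\limsup_{x\to\infty}\frac1x\log\pr{U_x}\le-\gamma.
\]
\end{Prop}
{\bf Proof}\\
Take $s\in(0,\gamma_w)$ and $u>\Psi_1(s)$, so that $f(s)<1$ and $g:=\Phi_A(-u)\Phi_{B'}(s)<1$. On $U_x$, at least one of the exponents in the following sum is non-negative. Hence
\[
\pr{U_x}\le\sum_{m,n\ge0}\expect{\e^{s(R_m+B_0+C_n-x)+u(x-T_n)}}
=\frac{\Phi_B(s)}{(1-f(s))(1-g)}\,\e^{-(s-u)x}.
\]
The upper limit is thus at most $-(s-u)$. Let $u\downarrow\Psi_1(s)$ and optimize over $s$.
\halmos

\bigskip
The second estimate takes the place of all the large-deviations lower bounds in \cite{NZ}.

\begin{Prop}\label{converse}
Let $c>0$, and suppose that
\begin{equation}\label{key}
\pr{W>z}\,\pr{P_1(z)>x}\le\e^{-cx}\qquad\mbox{for all } z\ge0,\ x>0.
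\end{equation}
Then $c\le\gamma$.
\end{Prop}
{\bf Proof}\\
Fix $\theta\in(0,c)$. Integrating (\ref{key}) against $\theta\e^{\theta x}\,{\rm d}x$ gives
\[
\pr{W>z}\,\expect{\e^{\theta P_1(z)}}\le 1+\frac{\theta}{c-\theta}\qquad\mbox{for all } z\ge0.
\]
As $\pr{W>z}>0$, Proposition \ref{ladder} applies. It provides an $s>0$ with $\Psi_1(s)=s-\theta$, and together with the last display it shows that $\pr{W>z}={\rm O}(\e^{-sz})$. So $\Phi_W(r)<\infty$ for $0<r<s$.

By (\ref{W}), $W\ge R_1+W'$, where $W'=\max_{m\ge1}(R_m-R_1)$ is a copy of $W$ independent of $R_1$. Hence $\Phi_W(r)\ge f(r)\Phi_W(r)$, so that $f(r)\le1$ for $0<r<s$. This shows that $s\le\gamma_w$, and therefore $\theta=s-\Psi_1(s)\le\gamma$. Now let $\theta\uparrow c$.
\halmos

\section{Shortest Remaining Processing Time}\label{s4}

Let $V$ be the sojourn time of customer 0 in the stationary queue under preemptive or non-preemptive SRPT. Ties are resolved in order of arrival. This convention is implicit in \cite{NZ}, where SRPT with constant service times is identified with FIFO. Let
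\[
x_B=\sup\{x:\pr{B>x}>0\}\in(0,\infty],\qquad q=\pr{B=x_B}.
\]
In this section, class 1 consists of the customers with service time below $x_B$, so that $B'=B\,I(B<x_B)$. The following statement combines Theorems 4.1 and 4.2 of \cite{NZ}.

\begin{Th}[Nuyens \& Zwart]\label{main}
Under both preemptive and non-preemptive SRPT,
\[
\log\pr{V>x}\sim-\gamma x\qquad\mbox{as } x\to\infty,
\]
with $\gamma$ given by (\ref{gamma}). This rate takes the following forms.
\begin{itemize}
\item[(i)] If $q=0$, then $\gamma=\gamma_p:=\sup_{s\ge0}\{s-\Psi(s)\}$.
\item[(ii)] If $0<q<1$, then in (\ref{gamma}) we have $\Psi_1(s)=-\Phi_{\hat A}^{-1}(1/\Phi_{\hat B}(s))$. Here $\hat A$ is the time between two successive class-1 arrivals, and $\hat B$ is distributed as $B$ given $B<x_B$.
\item[(iii)] If $q=1$, then $\gamma=\gamma_w$.
\end{itemize}
\end{Th}

Before the proof, we isolate the one property of SRPT that it uses. Say that customer $i$ {\em outranks} customer $j$ if $B_i<B_j$, or if $B_i=B_j$ and $i<j$. Until customer $j$ is first served, his remaining service time is $B_j$, while that of customer $i$ is at most $B_i$. Both versions of SRPT therefore obey the following rule.
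\begin{itemize}
\item[(R)] No customer enters service for the first time while a customer who outranks him is present.
\end{itemize}

\noindent
{\bf Proof}\\
{\em Upper bound.} Customer 0 outranks every later customer of size $x_B$. If $V>x$, then by (R) the server spends all of $[0,x]$ on the work $W+B_0$ and on class-1 customers $i\ge1$ with $T_i\le x$. So $\{V>x\}\subseteq U_x$, and Proposition \ref{upper} gives $\limsup_{x\to\infty} x^{-1}\log\pr{V>x}\le-\gamma$.

\medskip\noindent
{\em Lower bound.} Fix $y$ with $\pr{B\ge y}>0$. Define $W^y$ by (\ref{W}) with $B_iI(B_i\le y)$ in place of $B_i$. Define $C_n^y$, $N^y$ and $P_1^y$ as in (\ref{P1}) with $B_iI(B_i<y)$ in place of $B_i'$. We first show that for $z\ge0$,
\begin{equation}\label{path}
V\ge P_1^y(z)\qquad\mbox{on the event }\{B_0\ge y,\ W^y>z\}.
\end{equation}
Let $t\le V$ be the time at which customer 0 first enters service. Let $n$ be the number of customers $i\ge1$ with $T_i<t$, so that $t\le T_{n+1}$. The customers $i<0$ with $B_i\le y$ and the customers $1\le i\le n$ with $B_i<y$ all outrank customer 0. By (R), they have left by time $t$. Those with $i\ge-m$ were served within $[T_{-m},t]$, so
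\[
\sum_{i=1}^m B_{-i}I(B_{-i}\le y)+C_n^y\le t+\sum_{i=1}^mA_{-i}\qquad\mbox{for all } m\ge0.
\]
Thus $z+C_n^y<W^y+C_n^y\le t\le T_{n+1}$. This gives $N^y(z)\le n$ and $P_1^y(z)\le t$, which proves (\ref{path}).

Now take any $c$ with $0<c<\limsup_{\ell\to\infty}(-\ell^{-1}\log\pr{V>\ell})$. We have to show that $c\le\gamma$. Fix $z\ge0$ and $x>0$, and for $\ell>0$ put $k=\lceil \ell/x\rceil$. The variables $B_0$, $W^y$ and $P_1^y(kz)$ are independent. So (\ref{path}) and Proposition \ref{super} give
\begin{align*}
\pr{V>\ell}&\ge\pr{B\ge y}\,\pr{W^y>kz}\,\pr{P_1^y(kz)>kx}\\
&\ge\pr{B\ge y}\,\big(\pr{W^y>z}\,\pr{P_1^y(z)>x}\big)^k.
\end{align*}
Take $k$th roots, and let $\ell\to\infty$ along a sequence on which $\pr{V>\ell}\le\e^{-c\ell}$. The factor $\pr{B\ge y}$ disappears, and we are left with
\begin{equation}\label{keyy}
\pr{W^y>z}\,\pr{P_1^y(z)>x}\le\e^{-cx}.
\end{equation}
If $q>0$, take $y=x_B$; then (\ref{keyy}) is (\ref{key}). If $q=0$, let $y\uparrow x_B$. Almost surely all $B_i$ are below $x_B$, the maximum in (\ref{W}) is attained, and $N(z)$ is finite. Hence $W^y=W$ and $P_1^y(z)=P_1(z)$ once $y$ exceeds the finitely many service times involved, and (\ref{key}) follows again. Proposition \ref{converse} now gives $c\le\gamma$.

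\medskip\noindent
{\em The forms of the rate.} If $q=0$, then $\Psi_1=\Psi$. For $s>\gamma_w$ we have $f(s)>1$ and so $s-\Psi(s)\le0$, which proves (i). For (ii), $\hat A$ is a geometric sum of inter-arrival times, so $\Phi_{\hat A}(-u)=(1-q)\Phi_A(-u)/(1-q\Phi_A(-u))$. The equation $\Phi_{\hat A}(-u)\Phi_{\hat B}(s)=1$ is therefore equivalent to $\Phi_A(-u)[q+(1-q)\Phi_{\hat B}(s)]=1$, and the bracket is $\Phi_{B'}(s)$. If $q=1$, then $B'=0$ and $\Psi_1=0$, which proves (iii).
\halmos

\section{Complements}\label{s5}

\subsection{Comparison with the original proof}

Besides basic measure theory, the proof above uses the strong law of large numbers and the fact that an i.i.d.\ sequence starts afresh at a stopping time. Four parts of the argument in \cite{NZ} are no longer needed.

First, \cite{NZ} derives the decay rates of the workload and the busy period from exact asymptotics for bounded service times \cite{Asmussen,PR}. It also uses the limiting cumulant function of the input process \cite{MZ} and the decay rate of the residual busy period \cite{AW}. None of these enters here.

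Second, \cite{NZ} shows that the truncated decay rates converge, by a convexity argument for the workload and by a compactness argument for the busy period. The right-hand side of (\ref{keyy}) does not depend on $y$, so we never define a truncated rate.

Third, the lower bound for the priority queue in \cite{NZ} depends on where the maximizer of $s-\Psi_1(s)$ lies relative to $\gamma_w$. One of the two cases requires the optimal initial workload, and a law of large numbers under a perturbed change of measure. Proposition \ref{converse} has no cases and does not differentiate $\Psi_1$. It does not matter whether the equation $f(s)=1$ has a positive root.

Fourth, \cite{NZ} gives separate sample-path arguments for unbounded service times, for bounded ones without an atom at $x_B$, and for those with such an atom. Inequality (\ref{path}) covers all three.

\subsection{Other service disciplines}

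Theorem \ref{main} holds, with the same proof, for any stationary work-conserving discipline that obeys (R). Examples are the preemptive and non-preemptive versions of shortest job first. When $q=0$, the rule for ties is irrelevant: the upper bound then uses only work conservation, and in the lower bound we may let $y$ avoid the atoms of $B$.

The results of \cite[Section 3]{NZ} on the priority queue follow as well. Consider two general classes as in Section \ref{s2}, where class 2 has positive probability. Give class 1 preemptive or non-preemptive priority, and serve each class in order of arrival.

\begin{Cor}
The waiting time and the sojourn time of a class-2 customer both have the decay rate $\gamma$ in (\ref{gamma}).
\end{Cor}
{\bf Proof}\\
Condition on customer 0 being of class 2. This event has positive probability and is independent of $W$ and $P_1$. If his sojourn time exceeds $x$, then $U_x$ occurs, so Proposition \ref{upper} gives the upper bound. He cannot start service while an earlier customer or a class-1 customer is present. As in the proof of (\ref{path}), his waiting time is therefore at least $P_1(z)$ on $\{W>z\}$. Taking $k$th roots as before yields (\ref{key}) directly, and Proposition \ref{converse} gives the lower bound.
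\halmos

\section{Conclusions}\label{s6}

We have proved the theorem of Nuyens and Zwart from first principles, under its original assumptions. The upper bound is a product of two geometric series. The lower bound rests on one sample-path inequality, the supermultiplicativity of two tails, and one ladder identity.

The method identifies the decay rate without describing how a long sojourn time arises; for that picture, see the heuristics in \cite[Section 3]{NZ}. It also relies on renewal input, through the restarts in Section \ref{s2}. A natural next question is whether it extends to Markov-modulated arrivals.

\end{document}
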